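\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vspace*{5mm}\noindent{\large\bf #1.}\ }
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\begin{document}
\pagestyle{plain}
\begin{center}
{\bf Energy Threshold And Solitary Reliefs Of Arbitrary Height\\ In Two-Fluid Vibrational Flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We study the interface between two immiscible liquids in a channel under high-frequency horizontal vibration. The averaged equations are treated in full, with no expansion in the amplitude. Let $H_1,H_2$ be the layer depths in capillary lengths, $\rho$ the density ratio and $B_*$ the longwave instability threshold. The plane interface ceases to minimize the averaged energy once the vibration intensity exceeds $B_E=B_*(H_1+H_2)/(H_1+\rho H_2)$. If $H_1+\rho H_2\le1$, this value is exact: up to $B_E$ no other configuration, in two or three dimensions, has lower energy. For sufficiently thin layers we find all solitary reliefs below $B_*$. There is exactly one of each height up to the lid. Its shape is given by an elementary formula with a uniform error bound, and it is linearly unstable with or without viscosity.
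\end{quotation}
\bigskip

Wolf~\cite{wolf} observed that fast horizontal shaking of two superposed liquids raises a motionless relief on their interface. Lyubimov \& Cherepanov~\cite{lc} explained the effect by averaging over the vibration period and showed that in thin layers the instability is a longwave one. The periodic reliefs in such layers branch subcritically (\cite{zam}, as reported in~\cite{gold15}). Khenner \& Lyubimov~\cite{kl} derived an amplitude equation for layers of unequal depth. They found that it has solitary solutions just below the threshold, and asserted that these are stable.

Goldobin {\it et al.}~\cite{gold14,gold15} added the slow inviscid dynamics and arrived at the Boussinesq equation, in which the standing soliton is unstable. Pimenova {\it et al.}~\cite{pim} extended this to unequal depths and three dimensions. These are asymptotic expansions, restricted to small amplitudes and to a neighbourhood of the threshold.

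The same static equations describe two dielectric or magnetic liquids in a normal field. In that setting Merkt {\it et al.}~\cite{merkt} used the energy of a lubrication model to predict metastable states of finite amplitude, and our longwave potential (5) is of the type they use. Groves {\it et al.}~\cite{gls} proved that the full ferrofluid equations have localized solutions of small amplitude near onset.

Here we treat the full averaged problem at all amplitudes. We determine the exact limit of global stability of the plane interface (Theorem~1). We then construct and classify the solitary reliefs in thin layers, from zero height up to the lid (Theorem~2), and prove that all of them are unstable (Theorem~3). To our knowledge none of these results was available for the full equations.

\sect{1}
We use the units of~\cite{kl}. Lengths are measured in capillary lengths, and $B$ is the squared velocity amplitude of the cavity divided by four times the product of gravity and the capillary length. The channel is $0<z<H=H_1+H_2$, and the vibration is along $x$. The heavy liquid lies below the interface $z=h(x)=H_1+\xi(x)$. The density $r$ equals $\rho>1$ in the heavy liquid and $1$ in the light one, and $w=1/r$. We put
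$$
\Lambda=H_1+\rho H_2,\quad D=\frac{\Lambda}{\rho-1},\quad \gamma=1-\frac1\rho,\quad R(h)=\int_0^H w\,dz=H-\gamma h,\quad R_0=\frac\Lambda\rho ,
$$
$$
B_*=\frac{\Lambda^3}{2\rho(\rho-1)H^2},\qquad B_E=\frac H\Lambda B_*,\qquad \mu=\frac B{B_*},\qquad \beta=\frac{\mu R_0^3}{2\gamma^2}.
$$

Let $\psi$ be the stream function of the whole pulsation flow, normalized to unit flux. It is the bounded solution of
\begin{equation}
\dv(r\nabla\psi)=0,\qquad \psi|_{z=0}=0,\qquad \psi|_{z=H}=1 .
\end{equation}
The functions
\begin{equation}
P=\psi_x+h_x\psi_z,\qquad Q=r(\psi_z-h_x\psi_x)
\end{equation}
are continuous across the interface. The balance of normal stresses reads
\begin{equation}
\frac{\xi_{xx}}{(1+\xi_x^2)^{3/2}}=\xi-\beta\Big(f-\frac\gamma{R_0^2}\Big),
\end{equation}
\begin{equation}
f=\frac{\gamma Q^2+(\rho-1)P^2}{1+h_x^2}\bigg|_{z=h}\ \ge0 .
\end{equation}
This is problem (1)--(5) of~\cite{kl}. Indeed, $H\psi$ equals $Hz/\Lambda+\Psi$ below the interface and $H-\rho H(H-z)/\Lambda+\Phi$ above it, where $\Psi,\Phi$ are the perturbations used there. Also $f/(\rho-1)$ is the scalar product of the two one-sided gradients of $\psi$, and $\beta=BH^2/(\rho-1)$. The pressure constant is chosen so that $\xi=0$ is a solution.

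By a {\it solitary relief} we mean a nonzero $C^2$ solution with $0<h<H$ such that $\xi,\xi_x,\xi_{xx}\to0$ as $|x|\to\infty$.

For a plane interface at any level, $f=\gamma/R^2$. With this value the right-hand side of (3) is $V'(\xi)$, where
\begin{equation}
V(\xi)=\frac{\xi^2}2-\beta\Big(\frac1R-\frac1{R_0}-\frac{\gamma\xi}{R_0^2}\Big)=\frac{\xi^2}{2}\,\frac{1-\mu-\xi/D}{1-\xi/D}.
\end{equation}
Since $1-H_2/D=H/\Lambda$, the function $V$ is nonnegative on $[-H_1,H_2]$ exactly when $B\le B_E$.

\sect{2}
Consider configurations of period $\ell$ in $x$. The heavy liquid may now occupy any region $\Omega$ of area $\ell H_1$ per period, so overhangs and drops are allowed. We assume that the heavy liquid wets the bottom and the light one wets the lid: a contact with the opposite wall counts as interface. Let $\mathcal P$ be the length of the interface per period, and let
$$
K=\min\iint r|\nabla\psi|^2 ,
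$$
the minimum being over periodic $\psi$ with the wall values in (1). The averaged energy is $\mathcal P+\iint_\Omega z-\beta K$. For a graph the first variation of $K$ is $\int f\,\delta h\,dx$, so the critical points satisfy (3) up to the pressure constant.

Let $E$ be this energy minus that of the plane state. Let $h(x)=H_1+\xi(x)$ now denote the total height of heavy liquid on the vertical through $x$. Since $\int\xi\,dx=0$, formula (5) gives
\begin{equation}
E=(\mathcal P-\ell)+\Gamma+\int V(\xi)\,dx-\beta\Big(K-\int\frac{dx}R\Big),
\end{equation}
where $\Gamma=\iint_\Omega z-\frac12\int h^2dx\ge0$. Equality $\Gamma=0$ holds only if $\Omega$ is the region under the graph of $h$. For any $\psi$ with the given wall values and any number $c$, expanding the square shows that
\begin{equation}
0\le\int r\psi_z^2\,dz-\frac1R=\int r\Big(\psi_z-\frac wR\Big)^2dz\le\int r(\psi_z-cw)^2dz .
\end{equation}
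In particular the last bracket in (6) is nonnegative.

Suppose that $B>B_E$, and choose $\xi_1\in(0,H_2)$ with $V(\xi_1)<0$. Take a trapezoid of height $\xi_1$, with a plateau of width $T$ and sides of unit width, and subtract its mean. As $\ell\to\infty$, (6) gives $\limsup E\le TV(\xi_1)+O(1)$, which is negative for large $T$.

The converse rests on the following inequality, in which $\beta_E=\Lambda^2H/(2\gamma^2\rho^3)$ is the value of $\beta$ at $B=B_E$:
\begin{equation}
\beta_E\Big(K-\int\frac{dx}R\Big)\le\Lambda^2(\mathcal P-\ell).
\end{equation}
It holds for every $\Omega$ of finite perimeter, whatever its area. Both $K$ and $\int dx/R$ are continuous under $L^1$ convergence of $\Omega$. By polygonal approximation we may therefore assume that the interface is a polygon which avoids the walls and has no vertical sides.

Then $h$ is continuous and piecewise linear. If the vertical through $x$ meets the interface $j(x)$ times, then $j$ is odd almost everywhere, and $h$ is an alternating sum of the heights of the crossings. Hence $\mathcal P\ge\int(j^2+h_x^2)^{1/2}dx$. As in F.~Riesz's rising sun lemma, introduce the Lipschitz majorant
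$$
g(x)=\max_y\big(h(y)-\sqrt3\,|x-y|\big),\qquad h\le g\le H,
$$
and let $J$ be the set where $g=h$ and $j=1$. We estimate the length of the interface over three sets.

Over $J$ we have $h_x=g_x$ and $|g_x|\le\sqrt3$ almost everywhere, so $(1+h_x^2)^{1/2}\ge1+g_x^2/3$. Where $g=h$ and $j\ge3$, the integrand is at least $3$. Finally, let $(x_1,x_2)$ be a component of $\{g>h\}$. A maximizing $y$ always satisfies $g(y)=h(y)$, so on this interval
$$
g=\max\{h(x_1)-\sqrt3(x-x_1),\ h(x_2)-\sqrt3(x_2-x)\}.
$$
The graph of $h$ has the same endpoints as this convex broken line and lies below it. Its length is therefore at least $2(x_2-x_1)$. Altogether, with $J^c$ the complement of $J$ in a period,
\begin{equation}
\mathcal P-\ell\ge\frac13\int_Jg_x^2\,dx+|J^c| .
\end{equation}

Let $w_g$ equal $1/\rho$ below the graph of $g$ and $1$ above it. In the definition of $K$ we use the trial function
$$
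\psi=\frac1{R(g)}\int_0^zw_g\,dz' .
$$
Note that $R(g)=g/\rho+(H-g)\ge H/\rho$. The function $w_g-w$ vanishes over $J$ and never exceeds $\gamma$ in modulus. So (7) with $c=1/R(g)$ shows that $\beta_E(\int r\psi_z^2dz-1/R)$ vanishes on $J$ and is elsewhere at most
$$
\beta_E\cdot\rho H\cdot\gamma^2\rho^2/H^2=\Lambda^2/2 .
$$
Next, $|\psi_x|$ is at most $\gamma|g_x|/R(g)$ multiplied by $z/g$ for $z<g$, and by $(H-z)/(H-g)$ for $z>g$. Hence
$$
\beta_E\int r\psi_x^2\,dz\le\beta_E\cdot\rho\cdot\frac H3\cdot\frac{\gamma^2\rho^2g_x^2}{H^2}=\frac{\Lambda^2}6g_x^2 .
$$
Since $g_x^2\le3$, the left-hand side of (8) is at most $\Lambda^2(\frac16\int_Jg_x^2dx+|J^c|)$. Together with (9) this proves (8).

Combining (6) and (8), we obtain
\begin{equation}
E\ge\Big(1-\Lambda^2\frac B{B_E}\Big)(\mathcal P-\ell)+\Gamma+\int V(\xi)\,dx .
\end{equation}
If $\Lambda\le1$ and $B\le B_E$, all three terms are nonnegative. If moreover $E=0$, then $\Gamma=0$ and $\xi\in\{0,H_2\}$ almost everywhere. As $\xi$ has zero mean, the interface is plane.

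The argument extends to doubly periodic configurations in three dimensions. There $K$ is the minimum of $\iiint r|{\bf W}|^2$ over solenoidal fields ${\bf W}$ tangent to the walls, with unit mean flux along $x$ and none along $y$. The planar minimizers $(\psi_z,0,-\psi_x)$ of the sections $y=\rm const$ form such a field. So $K$ is at most the integral over $y$ of its planar values, while the area of the interface is at least the integral of the lengths of its sections. Thus (8) may be integrated over $y$, and (10) follows as before. We have proved the following.

\begin{theorem}
For any depths and any $B>B_E=\Lambda^2/[2\rho(\rho-1)H]$, the plane interface does not minimize the averaged energy if the period is large enough. If $H_1+\rho H_2\le1$ and $B\le B_E$, it is the only minimizer, for all periods, in two and in three dimensions.
\end{theorem}

\sect{3}
From now on the interface is a graph over the whole line, and lengths are measured in units of $H$. We write $\epsilon=H$, $a=H_1/H$, $d=D/H$ and keep the other letters. Thus $0<z<1$, $R=1-\gamma h$, $\beta=\mu R_0^3/(2\gamma^2)$, and $d$ replaces $D$ in (5). With $h'=h_x=\tan\vartheta$, equation (3) becomes
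\begin{equation}
(\sin\vartheta)'=\frac{h''}{(1+h'^2)^{3/2}}=\epsilon^2\Big[V'(\xi)-\beta\Big(f-\frac\gamma{R^2}\Big)\Big].
\end{equation}

We need bounds on $f-\gamma/R^2$ that do not deteriorate as the interface approaches the lid. To get them we work with $P$ and $Q$ in the whole channel. The use of the tangential derivative and the flux as regular unknowns is borrowed from the theory of laminates; see~\cite{dx}. In this section the constants depend only on $\rho$.

Call $h$ {\it admissible} if $h\in W^{2,\infty}(\mathbb R)$ and $0<\inf h\le\sup h<1$. Put
$$
m=|h''|+h'^2,\qquad \bar m=\sup m,\qquad S_y=(y-1,y+1)\times(0,1).
$$
By standard regularity for transmission problems, $\psi$ is locally in $W^{2,6}$ on each side of an admissible interface. Hence $P,Q\in W^{1,6}(S_y)$, with bounds that are uniform in $y$ but so far depend on $h$.

We use the whole-space theorem of Dong \& Kim~\cite[\S2]{dk} in the following form. Let $1\le r\le\rho$ in the plane. Suppose that in every square of side at most $2$ the mean deviation of $r$ from its average over $x$ is below a certain constant depending on $\rho$. Then, for a fixed large $c$, a solution $u\in W^{1,6}$ of $\dv(r\nabla u)-cu=\dv G+G_0$ satisfies $\|u\|_{W^{1,6}}\le C(\|G\|_{L^6}+\|G_0\|_{L^6})$.

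After repeated even reflection in the walls, our $r$ has mean deviation at most $C\sup|h'|$, however close the interface is to a wall. So assume that $\sup|h'|\le\delta_0$, with $\delta_0$ small. If $\dv(r\nabla u)=\dv G$ and $u$ is constant on each wall, odd reflection and a cut-off give
\begin{equation}
\|u\|_{W^{1,6}(S_y)}\le C\big(\|u\|_{L^2(S_y')}+\|G\|_{L^6(S_y')}\big),
\end{equation}
where $S_y'$ is the box twice as long. In particular $\|\nabla\psi\|_{L^6(S_y)}\le C$.

Call a bounded positive function $p$ a {\it weight} if $p(x)\le e^{c_0|x-y|}p(y)$ for all $x,y$, and set $[G]=\sup_y\|G\|_{L^6(S_y)}/p(y)$. Let $u$ be bounded and vanish on the walls. Test its equation with $ue^{-4c_0|x-y|}$ and use the Poincar\'e inequality in $z$. For $c_0$ small and fixed, this gives $\|u\|_{L^2(S'_y)}\le C[G]p(y)$. By (12),
\begin{equation}
[u]+[\nabla u]\le C[G].
\end{equation}

Now define
$$
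\theta=\frac1\rho+\frac\gamma R\int_0^zw\,dz',\qquad \tilde P=P-h'\theta Q,\qquad \tilde Q=Q-\frac1R,\qquad M_0=\sup(|\tilde P|+|\tilde Q|).
$$
On the walls $\theta=w$ and $\psi_x=0$, so $\tilde P=0$ there. In each liquid $P-iwQ=(1+ih')(\psi_x-i\psi_z)$, and the last factor is holomorphic. Therefore
$$
(P_x+wQ_z)+i(P_z-wQ_x)=\frac{ih''}{1+ih'}(P-iwQ).
$$
Substitute $\tilde P$ and $\tilde Q$, using $\theta_z=\gamma w/R$, $|\theta_x|\le C|h'|$ and $(1/R)_x=\gamma h'/R^2$. The two terms $\gamma wh'/R^2$ in the imaginary part cancel, and we obtain
\begin{equation}
r\nabla\tilde P+(\tilde Q_z,-\tilde Q_x)=G,\qquad |G|\le C(1+M_0)m+C\delta_0(|\tilde Q|+|\nabla\tilde Q|).
\end{equation}
Also $(1+h'^2)\psi_z=wQ+h'P$ and $\int\psi_zdz=1$, whence
\begin{equation}
\int_0^1w\tilde Q\,dz=h'^2-h'\int_0^1(\tilde P+h'\theta Q)\,dz .
\end{equation}

Let $p\ge m$ be a weight, and let $M=[\tilde P]+[\nabla\tilde P]+[\tilde Q]+[\nabla\tilde Q]$. The divergence of (14) is $\dv(r\nabla\tilde P)=\dv G$, so (13) bounds $\tilde P$. Then (14) bounds $\nabla\tilde Q$, and (15) with Morrey's inequality bounds $\tilde Q$. The result is $M\le C(1+M_0)+C\delta_0M$. We may assume $M<\infty$, by adding to $p$ a constant which is then sent to zero. After decreasing $\delta_0$ we have $M\le C(1+M_0)$.

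Take $p\equiv\bar m$. The Gagliardo--Nirenberg inequality $\|u\|_\infty^3\le C\|u\|_{L^6}^2\|u\|_{W^{1,6}}$ on $S_y$ and the bound on $\nabla\psi$ in $L^6$ give $M_0^3\le C(1+M_0)\bar m$. Hence $M_0^2\le C(1+\bar m)$, and
\begin{equation}
f\le C(1+\bar m).
\end{equation}
If $\bar m\le1$, then $M_0$ and $M$ are at most $C$. In this case, for every weight $p\ge m$,
\begin{equation}
\|\tilde Q\|_{W^{1,6}(S_x)}+\Big|f-\frac\gamma{R^2}\Big|+\Big|\psi_z-\frac wR\Big|\le Cp(x),\qquad |\psi_x|\le C(|h'|+p).
\end{equation}

We also need two stress identities. The fields
$$
r(\psi_z^2-\psi_x^2,\,-2\psi_x\psi_z),\qquad r(2\psi_x\psi_z,\,\psi_z^2-\psi_x^2)
$$
are solenoidal in each liquid. By (2) and (4), their scalar products with $(-h',1)$ jump by $h'f$ and by $f$, respectively, as the interface is crossed upwards. Hence, for any test function $\phi(x)$,
\begin{equation}
\frac d{dx}\int r(\psi_z^2-\psi_x^2)\,dz=h'f,\qquad
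\int f\phi\,dx=\int\phi\,r\psi_z^2\Big|_{z=0}^{z=1}dx-2\iint r\phi'\psi_x\psi_z .
\end{equation}

It remains to estimate the derivative $\dot f_v$ of $f$ along $h+tv$, where $v\in W^{2,\infty}\cap H^1$. The solution $\psi^t$ of (1) depends smoothly on $t$ after a change of variables that fixes the interface and the walls. Put $u_v=\partial_t\psi^t(x,z+tv(x))|_{t=0}$ and $b=(\psi_z,\psi_x)$. Differentiation of (1) in these shifted coordinates gives
$$
\dv r(\nabla u_v-v'b)=0,\qquad u_v=v\psi_z\ \hbox{ on the walls}.
$$
On the walls $\psi_x=\psi_{zz}=0$. So the second identity in (18) yields
$$
\frac12\int\dot f_v\phi\,dx=\int\phi\,r\psi_z\,\partial_zu_v\Big|_{z=0}^{z=1}dx-\iint r\phi'\big[b\cdot(\nabla u_v-v'b)+v'\psi_x^2\big].
$$
By Green's formula the wall term equals $\iint r(\nabla u_v-v'b)\cdot\nabla u_\phi$. The form is thus symmetric in $v$ and $\phi$, and
\begin{equation}
\frac12\int\dot f_vv\,dx=\min_u\iint r|\nabla u-v'b|^2-\iint rv'^2\psi_x^2,
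\end{equation}
where the minimum is over $u\in H^1$ equal to $v\psi_z$ on the walls.

Let $\bar m\le1$, and use (17) with $p\equiv\bar m$. For a lower bound in (19) keep only the $z$-component. By the Cauchy inequality,
$$
\int r(u_z-v'\psi_x)^2dz\ge\frac1R\Big(v\psi_z\Big|_{z=0}^{z=1}-v'\int\psi_x\,dz\Big)^2\ge\frac{\gamma^2v^2}{R^3}-C(v'^2+\bar mv^2).
$$
For an upper bound take $u=v\theta Q$. Then
$$
u_z=\frac{\gamma w}{R^2}v+O\big(|v|(|\tilde Q|+|\nabla\tilde Q|)\big),\qquad u_x=O\big(|v'|+|v|(|h'|+|\nabla\tilde Q|)\big).
$$
The main term contributes $\int\gamma^2v^2R^{-3}dx$. The others are estimated box by box, using (17) and $\sup v^2\le C\int(v^2+v'^2)dx$ on intervals of length $2$. We conclude that
\begin{equation}
\Big|\int\Big(\dot f_v-\frac{2\gamma^2}{R^3}v\Big)v\,dx\Big|\le C\int(v'^2+\bar mv^2)\,dx .
\end{equation}
By density the form and this bound extend to all $v\in H^1$.

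\sect{4}
We now construct the reliefs. Constants may depend on $\rho$ and $a$, but not on $\epsilon$ or on the height of the relief. Let $0<\nu<\nu_0$, where $\nu_0^2=(1-a)/d<1$, and put
$$
\xi=d\nu^2N(s),\qquad s=\epsilon\nu x,\qquad \mu=1-\nu^2\lambda .
$$
In the original units this means $\xi=AN(\nu x)$ with $A=D\nu^2\in(0,H_2)$. Equation (11) takes the form
\begin{equation}
N_{ss}-F_\lambda'(N)+\mathcal R(N,\lambda)=0,\qquad F_\lambda(N)=\frac{N^2(\lambda-N)}{2(1-\nu^2N)},
\end{equation}
$$
\mathcal R=N_{ss}\big[(1+h'^2)^{-3/2}-1\big]+\frac\beta{d\nu^4}\Big(f-\frac\gamma{R^2}\Big),\qquad h'=d\epsilon\nu^3N_s .
$$
Without $\mathcal R$, and for $\lambda$ near $1$, it has an even solitary solution of height $\lambda$. For $\lambda=1$ we call this solution $N_0$. Integration of $N_s^2=2F_1(N)$ gives it in parametric form:
\begin{equation}
N_0=\frac{1-t^2}{1-\nu^2t^2},\qquad s=2\operatorname{artanh}t-2\nu\operatorname{artanh}\nu t,\qquad -1<t<1 .
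\end{equation}

Define $\|n\|_*=\sup e^{|s|/2}(|n|+|n_s|+|n_{ss}|)$. Let $\mathcal U$ be the convex set of pairs $(N,\lambda)$ for which $h$ is admissible and $\|N-N_0\|_*+|\lambda-1|\le\delta$. The small number $\delta$ is fixed first, and $\epsilon$ is then taken small. On $\mathcal U$ we may use the weight $p=C\epsilon^2\nu^4e^{-|s|/2}$. Then (17) and (20) give
\begin{equation}
|\mathcal R|+|\partial_\lambda\mathcal R|\le C\epsilon^2e^{-|s|/2},\qquad \|\partial_N\mathcal R\|_{H^1\to H^{-1}}\le C\epsilon^2,
\end{equation}
with norms taken in the variable $s$. For the second bound, the first term of $\mathcal R$ is the $s$-derivative of $N_s[(1+h'^2)^{-1/2}-1]$. The derivative of the second term is a symmetric form, which by (20) is at most $C\nu^{-2}\int(\epsilon^2\nu^2n_s^2+\epsilon^2\nu^4n^2)\,ds$ on a function $n$.

Consider the operator $L=-\partial_s^2+F_1''(N_0)$. Its potential tends to $1$ exponentially, and it annihilates $\partial_sN_0$, which has one zero. By Sturm's theorem $L$ has one negative eigenvalue, with an even eigenfunction, and a simple zero eigenvalue. The rest of its spectrum is positive and separated from zero. On even functions, therefore, $L^{-1}$ is bounded from $H^{-1}$ to $H^1$, and from the norm $\sup e^{|s|/2}|\cdot|$ to $\|\cdot\|_*$. All these bounds are uniform on the compact interval $0\le\nu\le\nu_0$.

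Let $Z$ be the derivative in $\lambda$, at $\lambda=1$, of the solitary solution of height $\lambda$. Then $LZ=-\partial_\lambda F'_\lambda(N_0)$ and $Z(0)=1$. For even $N=N_0+n$ with $n(0)=0$, equation (21) is equivalent to
\begin{equation}
\lambda-1=-(L^{-1}\mathcal G)(0),\qquad n=L^{-1}\mathcal G-(L^{-1}\mathcal G)(0)\,Z,\qquad \mathcal G=\mathcal R-\mathcal N .
\end{equation}
Here $\mathcal N$ is $F_\lambda'(N)$ minus its first-order Taylor polynomial at $(N_0,1)$.

Let $\mathcal B$ be the set of pairs $(n,\lambda)$ with $n$ even, $n(0)=0$ and $\|n\|_*+|\lambda-1|\le\delta$. We have $N_0\le1-c\min(s^2,1)$ with $c>0$, while $|n|\le\delta\min(s^2,1)$. So $-\delta\le N\le N(0)=1$, and every element of $\mathcal B$ gives an admissible $h$, however close $\nu$ is to $\nu_0$.

The set $\mathcal B$ is complete in the metric of $H^1\times\mathbb R$. On it $|\mathcal N|\le C\delta^2e^{-|s|/2}$, and $\mathcal N$ has Lipschitz constant $C\delta$ with values in $L^2$. By (23), the right-hand sides of (24) map $\mathcal B$ into the ball of radius $C(\delta^2+\epsilon^2)$ and contract the metric by the factor $C(\delta+\epsilon^2)$. Hence there is a unique fixed point in $\mathcal B$, and it satisfies
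\begin{equation}
\|N-N_0\|_*+|\lambda-1|\le C\epsilon^2 .
\end{equation}
Since $f$ is continuous, $N\in C^2$. We have found a solitary relief of height $A$, with $0<\mu<1$.

This relief and its $\lambda$ depend continuously on $\nu$. Indeed, if $\nu_j\to\nu\in(0,\nu_0)$, the solutions have a subsequence converging in $C^1$. By the $W^{1,6}$ bounds on $P$ and $Q$, the functions $f$ converge locally uniformly along it. The limit solves (21) and lies in $\mathcal B$, so it is the fixed point.

\sect{5}
Now let $h$ be an arbitrary solitary relief with $0<\mu<1$. We show that for small $\epsilon$ it is a translate of one of those just constructed.

Since $f\ge0$, equation (11) gives $(\sin\vartheta)'\le C\epsilon^2$. On a maximal interval where $h'>0$ we multiply by $h'$ and integrate from the left end. This gives $1-\cos\vartheta\le C\epsilon^2$. Intervals where $h'<0$ are treated by reflection. Thus $|h'|\le C\epsilon$, and Section~3 applies. From (11) and (16) we get $\bar m\le C\epsilon^2(1+\bar m)$, so $\bar m\le C\epsilon^2$.

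We may therefore use (17) with $p(x)=\sup_ye^{-c_0|x-y|}m(y)$, which tends to zero at infinity. Multiplying (11) by $h'$ and using (7) and (18), we obtain the exact first integral
\begin{equation}
1-\cos\vartheta=\epsilon^2\big[V(\xi)+\beta(Y-X)\big],
\end{equation}
$$
X=\int r\Big(\psi_z-\frac wR\Big)^2dz\le Cp^2,\qquad Y=\int r\psi_x^2\,dz\le C(h'^2+p^2).
$$

We first determine the height. Put $\bar\xi=\max|\xi|$ and $\tau=1-\mu+\bar\xi$, so that $|V'(\xi)|\le C\tau\bar\xi$. Landau's inequality $h'^2\le2\bar\xi\sup|h''|$ gives $\bar m\le3\sup|h''|$. By (11) and (17), $\bar m\le C\epsilon^2(\tau\bar\xi+\bar m)$, and hence $\bar m\le C\epsilon^2\tau\bar\xi$. At a point where $|\xi|=\bar\xi$, the first integral gives $|V|\le C\bar m^2$, that is,
$$
|1-\mu-\xi/d|\le C\epsilon^4\tau^2 .
$$
This is impossible if $\xi=-\bar\xi$. So $\xi=\bar\xi$ there, and we take this point as the origin. Define $\nu\in(0,\nu_0)$ by $\bar\xi=d\nu^2$. Then $\tau\le C\nu^2$, and in the variables of Section~4
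\begin{equation}
|\lambda-1|\le C\epsilon^4\nu^2,\qquad |N|\le N(0)=1,\qquad |N_s|+|N_{ss}|\le C .
\end{equation}

Next we show that the nonlocal terms obey local bounds. Put
$$
\kappa=|N|+|N_s|,\qquad k=\frac{c_0}{\epsilon\nu},\qquad q(s)=\sup_te^{-k|s-t|}\big(\kappa+|N_{ss}|\big)(t)>0 .
$$
Then $p\le C\epsilon^2\nu^4q$, so $|\mathcal R|\le C\epsilon^2q$ and $|N_{ss}|\le C\kappa+C\epsilon^2q$. Since $q(t)\le e^{k|s-t|}q(s)$, it follows that
$$
q(s)\le C\sup_te^{-k|s-t|}\kappa(t).
$$
On the other hand $|\kappa_s|\le q$, whence $\kappa(t)\le\kappa(s)+q(s)e^{k|s-t|}/k$. As $k$ is large, these two inequalities give $q\le C\kappa$. In particular $\kappa$ never vanishes. Equations (21) and (26) now imply
\begin{equation}
|N_{ss}-F_\lambda'(N)|\le C\epsilon^2\kappa,\qquad |N_s^2-2F_\lambda(N)|\le C\epsilon^2\kappa^2 .
\end{equation}

At a zero of $N$ the second inequality would force $\kappa=0$, so $N>0$. At a zero of $N_s$ it forces $N\ge1-C\epsilon^2$, and the first inequality then gives $N_{ss}<0$. Thus every critical point is a strict maximum, and the origin is the only one.

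Where $N$ is below a small fixed constant, (28) gives $\frac34N\le|N_s|\le CN$. By (27), (28) and Gronwall's inequality, $N-N_0\to0$ in $C^2$ on bounded intervals as $\epsilon\to0$, uniformly over all reliefs. Consequently
\begin{equation}
|N|+|N_s|+|N_{ss}|\le Ce^{-3|s|/4},
\end{equation}
and $\|N-N_0\|_*\to0$ uniformly.

By (21) and (23), the difference $n$ of two solutions in $\mathcal U$ with the same $\nu$ and $\lambda$ satisfies
\begin{equation}
\|Ln\|_{H^{-1}}\le C(\delta+\epsilon^2)\|n\|_{H^1}.
\end{equation}
Hence $n=0$ whenever $n$ is orthogonal to $\partial_sN_0$. The function $t\mapsto\int N(s+t)\,\partial_sN_0\,ds$ is small at $t=0$, and near $t=0$ its derivative is close to $\|\partial_sN_0\|_{L^2}^2$. So it vanishes at some small $t$. Applying (30) to the solutions $N(t+s)$ and $N(t-s)$, we see that $N$ is symmetric about $t$. The only critical point is the origin, so $t=0$. Thus $(N-N_0,\lambda)\in\mathcal B$, and the relief is the fixed point of Section~4.

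Suppose that two reliefs have the same $\mu$. By (27) their values of $\nu$ have ratio $1+O(\epsilon^4)$. Written in the variables of the first, both lie in $\mathcal U$, by (29) and the local convergence to $N_0$. Their difference is even, so (30) shows that they coincide. Hence $B$ is a one-to-one continuous function of the height.

Finally, $\psi$ is even in $x$, so $Y=0$ at the crest. There (26) becomes $V=\beta X\ge0$. Together with (27) this gives $0\le1-\mu-\nu^2\le C\epsilon^4\nu^4$. We collect the results in the original units.

\begin{theorem}
Fix $\rho>1$ and the ratio $H_1/H_2$. There are $H_0>0$ and $C$ such that the following holds for $H<H_0$. For every $A\in(0,H_2)$ there is a number $B(A)\in(0,B_*)$ for which (1)--(4) has a solitary relief of height $A$. This relief is even, positive and strictly decreasing for $x>0$. With $\nu=(A/D)^{1/2}$ and $N_0$ given by (22),
$$
|\xi(x)-AN_0(\nu x)|\le CH^2Ae^{-\nu|x|/2},\qquad 0\le1-\frac AD-\frac{B(A)}{B_*}\le CH^2A^2 .
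$$
Up to translations there are no other solitary reliefs with $0<B<B_*$. The function $B(A)$ is continuous and strictly decreasing, from $B_*$ to a limit in $[B_E-CH^4B_*,\,B_E]$. In particular, there is exactly one solitary relief for each $B\in(B_E,B_*)$.
\end{theorem}

\sect{6}
We turn to stability. In the original units the second variation of the energy at a relief is
$$
E''(v,v)=\int\Big[\frac{v_x^2}{(1+\xi_x^2)^{3/2}}+v^2-\beta\dot f_vv\Big]dx .
$$
In the variable $s$, the form $E''/\nu$ is minus the linearization of (21). By (23) and (25) it differs from the form of $L$ by at most $C\epsilon^2\|v\|_{H^1}^2$. The minimax principle shows that its first minimax value is negative and its third is positive, both separated from zero. Translation invariance puts $\xi_x$ in the kernel, so the second value is exactly zero. We may therefore write
$$
E''(v,v)=E_+(v,v)-\Big(\int v\zeta\,dx\Big)^2,\qquad E_+\ge0,
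$$
where $\zeta\in H^1$ is a multiple of the negative eigenfunction. The form $E_+$ is coercive in $H^1$ on functions orthogonal to $\zeta$ and $\xi_x$.

Conservation of volume does not remove the negative direction. Take a smooth compactly supported $v$ with $E''(v,v)<0$, and subtract a bump of width $T$ with the same integral. The $H^1$ norm of the bump is $O(T^{-1/2})$, so for large $T$ we obtain $v_0$ with $\int v_0\,dx=0$ and $E''(v_0,v_0)<0$.

In the averaged theory~\cite{lc} the mean flow obeys the Euler or Navier--Stokes equations, and the pulsations act on it through the normal stress $\beta f$. Consider a displacement ${\bf u}e^{\sigma t}$ of the liquids, where ${\bf u}=(u_1,u_2)\in L^2$ is solenoidal and tangent to the walls. For viscous liquids we require ${\bf u}\in H_0^1$. The vertical displacement $v$ of the interface is defined by
\begin{equation}
\int v\phi\,dx=\iint_{z<h}u_1\phi_x\qquad\hbox{for all }\phi(x),
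\end{equation}
and we require $v\in H^1$. With a suitable unit of time, the linearized equations state that
\begin{equation}
\sigma^2\iint r\,{\bf u}\cdot\hat{\bf u}+\sigma\mathcal D({\bf u},\hat{\bf u})+E''(v,\hat v)=0
\end{equation}
for all $\hat{\bf u}$ in the same space. Here $\mathcal D\ge0$ is the viscous dissipation form, which is zero for inviscid liquids.

We find $\sigma$ variationally, as is done for the Rayleigh--Taylor problem~\cite{gt}. For $\sigma>0$ put
$$
\|{\bf u}\|_\sigma^2=\sigma^2\iint r|{\bf u}|^2+\sigma\mathcal D({\bf u},{\bf u})+E_+(v,v),\qquad
\Theta(\sigma)=\sup_{{\bf u}\ne0}\frac{(\int v\zeta\,dx)^2}{\|{\bf u}\|_\sigma^2}.
$$
By (31), both $\int v\zeta\,dx$ and $\int v\xi_x\,dx$ are bounded by a multiple of $\|{\bf u}\|_{L^2}$. So $\|\cdot\|_\sigma$ is a complete Hilbert norm on our space, and $\Theta(\sigma)=O(\sigma^{-2})$ as $\sigma\to\infty$. The ratio of two such norms tends to $1$ uniformly as their parameters approach each other, so $\Theta$ is continuous.

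Take the field whose stream function is $\int_{-\infty}^xv_0\,dx$ near the interface and is cut off near the walls. It shows that $\Theta(\sigma)>1$ for small $\sigma$. Hence $\Theta(\sigma)=1$ for some $\sigma>0$. Let ${\bf u}$ represent the functional $\hat{\bf u}\mapsto\int\hat v\zeta\,dx$ in the scalar product of $\|\cdot\|_\sigma$. Then $\int v\zeta\,dx=\Theta(\sigma)=1$, so ${\bf u}$ is a nonzero solution of (32).

\begin{theorem}
For every relief of Theorem~2, the second variation of the energy under two-dimensional perturbations has exactly one negative direction, and its kernel is spanned by $\xi_x$. The linearized averaged equations have an exponentially growing solution, both for inviscid liquids and for any positive viscosities.
\end{theorem}

As $A\to0$, the profile (22) tends to $\cosh^{-2}(s/2)$, and we recover the soliton of~\cite{kl} for thin layers. The quadratic coefficient given by (5) is $3(\rho-1)/(2\Lambda)$. This agrees with~\cite{pim} and is half the value printed in equation (10) of~\cite{kl}. The stability asserted in~\cite{kl} fails in thin layers at every height, in agreement with the small-amplitude result of~\cite{gold15}.

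The gap between the two thresholds is not small. For equal depths $B_E/B_*=2/(1+\rho)$. As $\rho\to\infty$ the linear threshold $B_*$ diverges, while $B_E$ tends to $H_2^2/(2H)$.

We have not computed the constant $H_0$ of Theorem~2, and the condition $H_1+\rho H_2\le1$ of Theorem~1 is not claimed to be optimal. Some bound on the depth is necessary there: $B_E$ grows in proportion to the depth, whereas the threshold of the shortwave instability~\cite{lc} stays bounded.

\end{document}
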